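\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\Om}{\Omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\shift}{\sigma}
\newcommand{\Bset}{\mathsf{B}}
\newcommand{\Sset}{\mathsf{S}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Sh}{Sh}

\title{The Garden of Eden Theorem Holds in Every Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the theorem of Moore and Myhill, a cellular automaton has a configuration
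with no predecessor exactly when one step merges two distinct configurations
that differ in finitely many cells.  We prove the same statement at every
depth.  Over $\Z^d$, or any countable amenable group, some configuration has
an $n$th predecessor but no $(n+1)$st if and only if two configurations
differing in finitely many cells first become equal after $n+1$ steps.  The
generalized grandfather problem for the Game of Life, previously solved by SAT
search, thus reduces to the observation that a diagonal line burns from its
ends.  We deduce that every intrinsically universal automaton, and almost
every planar outer totalistic rule of large radius, fails to reach its limit
set in finite time.  The underlying counting argument also gives a Garden of
Eden theorem for arbitrary strongly irreducible subshifts, and a linear gluing
obstruction in the limit set of every intrinsically universal automaton.
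\end{abstract}

\medskip
\noindent\textbf{Keywords:} Game of Life, cellular automata, Garden of Eden
theorem, limit set, grandfather problem, entropy, strong irreducibility.

\section{Introduction}
\label{sec:intro}

Conway's Game of Life \cite{gardner} cannot always be run backwards.  Some
configurations, the Gardens of Eden, have no predecessor at all, and others
can be traced back for only a limited number of generations.  This paper asks,
for an arbitrary cellular automaton, which finite lengths of ancestry occur
and what property of the rule is responsible for them.

Let $H$ be a cellular automaton on $X=A^{\Gamma}$, where $A$ is a finite
alphabet and $\Gamma$ is $\Z^d$ or another countable amenable group.  Its
images form a chain
\[
  X\supseteq H(X)\supseteq H^2(X)\supseteq\cdots,
  \qquad \Om_H=\bigcap_{n\geq0}H^n(X),
\]
whose intersection is the \emph{limit set}.  The automaton is \emph{stable} if
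the chain is eventually constant, and \emph{unstable} if every inclusion is
strict \cite{maass}.  Two configurations are \emph{asymptotic} if they differ
in finitely many cells.  A pair $x,x'$ has \emph{merging time} $t$ if $t$ is
the least integer with $H^t(x)=H^t(x')$.

The first inclusion is governed by the Garden of Eden theorem of Moore
\cite{moore} and Myhill \cite{myhill}, extended to amenable groups in
\cite{cms}: it is strict exactly when some asymptotic pair has merging time
one.  For Life, a single live cell and the empty configuration form such a
pair.  The later inclusions have been much harder to study.  In 1972 Conway
asked whether some Life configuration has a father but no grandfather
\cite{lifeline}.  An example was found only in 2016, by the forum user mtve;
see \cite{salo-torma} for the history.  Salo and T\"orm\"a then solved the
\emph{generalized grandfather problem} by proving that Life is unstable
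\cite[Theorem~1]{salo-torma}.  They also found a linear obstruction to gluing
patterns in its limit set \cite[Theorem~7]{salo-torma}, and Gan, Li and Zhu
recently showed that this limit set is not even topologically transitive
\cite{glz}.

We determine when each inclusion is strict, for every cellular automaton.

\begin{theorem}[Garden of Eden theorem at every depth]
\label{thm:main}
Let $H$ be a cellular automaton on $X=A^\Gamma$, where $\Gamma$ is a countable
amenable group, and let $n\geq0$.  The following are equivalent.
\begin{enumerate}
\item[(a)] Some configuration has an $n$th predecessor but no $(n+1)$st; that
is, $H^{n+1}(X)\neq H^n(X)$.
\item[(b)] Some asymptotic pair in $X$ has merging time $n+1$.
\item[(c)] The topological entropy of the subshift $H^{n+1}(X)$ is smaller
than that of $H^n(X)$.
\end{enumerate}
\end{theorem}

Applying $H$ to an asymptotic pair lowers a positive merging time by one.
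Hence the time needed to reach the limit set equals the supremum of the
merging times of those asymptotic pairs that merge.  In particular, $H$ is
stable if and only if these times are bounded.

The earlier results on Life rest on patterns, found and verified by computer,
that force parts of their own predecessors.  Such a pattern tends to work for
one rule only, as Salo and T\"orm\"a point out, and Gan, Li and Zhu ask which
automata admit mechanisms like theirs.  Condition~(b) requires no information
about predecessors.  It is checked by running two configurations forwards.  In
Life, a diagonal line of $2t$ cells loses its two ends in each generation, so
it merges with the empty configuration at time $t$.  By
Theorem~\ref{thm:main}, this alone proves that Life is unstable.

The obstacle to applying the classical theorem to the map
$H\colon H^n(X)\to H^n(X)$ is that $H^n(X)$ need not be of finite type.  It is
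strongly irreducible, and Myhill's implication holds for all strongly
irreducible subshifts \cite{cc-myhill,li}.  Moore's implication holds for
those of finite type \cite{gromov,fiorenzi-sft}, but in general it is false:
Fiorenzi found a surjective automaton on the even shift that merges two
distinct asymptotic configurations \cite{fiorenzi-sofic}.  Our second theorem
shows that such failures are always confined to a meagre set.

\begin{theorem}[Garden of Eden theorem without finite type]
\label{thm:si}
Let $Y$ be a strongly irreducible subshift over a countable amenable group,
and let $\pi$ be a block map defined on $Y$.  The following are equivalent.
\begin{enumerate}
\item[(a)] The subshifts $Y$ and $\pi(Y)$ have the same entropy.
\item[(b)] The map $\pi$ is injective on the asymptotic class of every point
in a dense $G_\delta$ subset of $Y$.
\item[(c)] The map $\pi$ is injective on at least one asymptotic class of $Y$.
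\item[(d)] The map $\pi$ preserves the entropy of every subshift of $Y$ and of
every shift-invariant probability measure on $Y$.
\end{enumerate}
If $\pi(Y)\subseteq Y$, these conditions hold if and only if $\pi(Y)=Y$.
\end{theorem}

The closest earlier results are the characterization of entropy-preserving
factor maps on strongly irreducible $\Z^d$-subshifts of finite type by Meester
and Steif \cite{meester-steif} (see also \cite{kari-taati}), and the classical
theory of finite-to-one codes in dimension one \cite[Chapter~8]{lind-marcus}.
The implication (c)$\Rightarrow$(a) is due to Li \cite[Proposition~3.2]{li}.
In both of our theorems the direction corresponding to Myhill's follows known
arguments.  The new content is the direction corresponding to Moore's.

Because merging times can be read from individual orbits, the criterion
applies to whole classes of automata.  The terms in the next statement are
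defined in Section~\ref{sec:prelim}.

\begin{corollary}
\label{cor:classes}
\leavevmode
\begin{enumerate}
\item[(a)] A cellular automaton on $\Z^d$ that is simulated by a stable one is
itself stable.
\item[(b)] Every intrinsically universal cellular automaton on $\Z^d$ is
unstable.  Moreover, for some $\delta>0$ and all large $m$, the insertion gap
of its limit set for cubes of side $m$ is at least $\delta m$.
\item[(c)] All $8192$ Life-like rules $(\Bset,\Sset)$ with
$0,1,2\notin\Bset$, $1\notin\Sset$ and $2\in\Sset$ are unstable.
\item[(d)] The proportion of stable rules among the planar outer totalistic
rules of radius $r$ tends to zero as $r\to\infty$.
\end{enumerate}
\end{corollary}

Part~(c) includes Life, for which the conclusion is due to Salo and T\"orm\"a.
Parts~(a) and~(b) contrast with a theorem of Guillon, Meunier and Theyssier
\cite{gmt}: in dimension one, every automaton is a subautomaton of one whose
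limit language is in the complexity class NL.  A simulator can thus hide the
complexity of a limit set, but it cannot hide instability.

The proofs are organized around Theorem~\ref{thm:collision}.  It says that a
block map loses entropy if \emph{every} configuration can be altered, inside
one fixed finite window, in two different ways with the same image.  To prove
it, we start from the list of image patterns on a large region and reveal the
underlying configuration one window at a time.  At each stage, every entry of
the list is a bounded modification of an entry that will split in two when the
next window is revealed.  A fixed proportion of the entries therefore split,
and the list grows exponentially with the number of windows.  No step is
computer-assisted.

Section~\ref{sec:prelim} fixes the definitions.  Section~\ref{sec:proof}
proves the counting theorem, derives the general results, and constructs the
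merging pairs needed for Corollary~\ref{cor:classes}.
Section~\ref{sec:discussion} describes the limits of the method.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\Gamma$ is a countable amenable group with identity $e$.  We fix
a \emph{F{\o}lner sequence}: nonempty finite sets $F_k\subseteq\Gamma$ with
\begin{equation}
  |F_kE\setminus F_k|=o(|F_k|)
  \qquad\text{for every finite }E\subseteq\Gamma.        \label{eq:folner}
\end{equation}
A reader interested in Life may take $\Gamma=\Z^2$, let the $F_k$ be growing
squares, and read a product $FE$ as the sumset $F+E$.  Intervals consist of
integers, alphabets are finite and nonempty, and logarithms have base two.

The group acts on $A^\Gamma$ by the \emph{shifts}
$(\shift_tx)(p)=x(t^{-1}p)$.  A \emph{subshift} is a nonempty closed
shift-invariant set $Y\subseteq A^\Gamma$.  The \emph{asymptotic class} of
$y\in Y$ consists of the points of $Y$ asymptotic to $y$.  For finite $F$,
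write $Y_F=\{y|_F:y\in Y\}$.  The \emph{entropies} of a subshift $Y$ and of a
shift-invariant probability measure $\mu$ are
\[
  \ent(Y)=\lim_{k\to\infty}\frac{\log|Y_{F_k}|}{|F_k|},
  \qquad
  \ent(\mu)=\lim_{k\to\infty}\frac{\Sh(\mu_{F_k})}{|F_k|},
\]
where $\Sh(\mu_F)$ is the Shannon entropy of the marginal of $\mu$ on $F$.

A \emph{block map} $\pi\colon Y\to B^\Gamma$ is a continuous map commuting
with the shifts.  The limits above exist, and block maps increase neither kind
of entropy; see \cite{kerr-li}.  Every block map has a \emph{neighbourhood}:
a finite set $N=N^{-1}\ni e$ such that $\pi(y)(p)$ depends only on $y|_{pN}$.
We repeatedly use the two resulting implications
\begin{equation}
 \begin{aligned}
  y=y'\text{ on }FN&\quad\Longrightarrow\quad \pi(y)=\pi(y')\text{ on }F,\\
  y=y'\text{ outside }E&\quad\Longrightarrow\quad
      \pi(y)=\pi(y')\text{ outside }EN.
 \end{aligned}                                            \label{eq:local}
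\end{equation}
A \emph{cellular automaton} is a block map $H\colon X\to X$ with
$X=A^\Gamma$.  On $\Z^d$, it has \emph{radius} $r$ if $[-r,r]^d$ is a
neighbourhood.  Its limit set is a subshift with $H(\Om_H)=\Om_H$.  Indeed,
for $x\in\Om_H$ the compact sets $H^{-1}(x)\cap H^n(X)$ are nonempty and
decreasing, so they have a common point.

A subshift $Y$ is \emph{strongly irreducible} if there is a finite set
$\Delta\ni e$ with the following property: for all $y,z\in Y$ and every finite
$D$, some point of $Y$ agrees with $z$ on $D$ and with $y$ outside $D\Delta$.
By compactness, this is equivalent to the definition in \cite{cc-myhill}.  The
full shift $X$ is strongly irreducible.  We use two results of
Ceccherini-Silberstein and Coornaert.

\begin{fact}[{\cite[Propositions~3.4 and~4.2]{cc-myhill}}]
\label{fact:si}
Let $Y$ be a strongly irreducible subshift.  Every image of $Y$ under a block
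map is strongly irreducible, and every subshift $Z\subsetneq Y$ satisfies
$\ent(Z)<\ent(Y)$.
\end{fact}

The remaining definitions concern $\Gamma=\Z^d$.  The \emph{insertion gap}
$g_H(m)$ of the limit set is the least integer $g\geq0$ such that, for all
$y,z\in\Om_H$, some point of $\Om_H$ agrees with $z$ on $[1,m]^d$ and with $y$
outside $[1-g,m+g]^d$.  We put $g_H(m)=\infty$ if there is no such $g$.  If
$\Om_H$ is strongly irreducible, then $g_H$ is bounded.

A \emph{block substitution} $\iota\colon B^{\Z^d}\to A^{\Z^d}$ cuts a
configuration along a rectangular grid and replaces each block, according to
an injective table, by a block of another fixed rectangular shape.  An
automaton $H$ \emph{simulates} an automaton $J$ if
\begin{equation}
  \shift_u\circ H^{\tau}\circ\iota=\iota\circ\shift_{u'}\circ J^{\tau'}
                                                          \label{eq:simulation}
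\end{equation}
for some block substitution $\iota$, integers $\tau,\tau'\geq1$ and vectors
$u,u'$; compare the injective simulation of \cite{bulking}.  It is
\emph{intrinsically universal} if it simulates every cellular automaton on
$\Z^d$.  For the universality of Life, see \cite{durand-roka}.

A planar \emph{outer totalistic} rule of radius $r$ acts on
$\{0,1\}^{\Z^2}$ and is specified by two sets
$\Bset,\Sset\subseteq[0,(2r+1)^2-1]$.  The \emph{count} of a cell $p$ is the
number of live cells other than $p$ in the box $p+[-r,r]^2$.  A dead cell
becomes live exactly when its count lies in $\Bset$, and a live cell survives
exactly when its count lies in $\Sset$.  Rules of radius one are called
\emph{Life-like}.  Life has $\Bset=\{3\}$ and $\Sset=\{2,3\}$.

\section{The proof}
\label{sec:proof}

Section~\ref{sec:reduction} reduces loss of entropy to a local condition and
proves Theorem~\ref{thm:main}.  Sections~\ref{sec:generic}
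and~\ref{sec:limit} apply the same reduction to strongly irreducible subshifts
and to limit sets.  Specific automata appear only in
Section~\ref{sec:construction}.

\subsection{The reduction}
\label{sec:reduction}

Moore's argument uses two patterns that can be exchanged wherever they occur,
without changing the image.  In a subshift that is not of finite type, the
legality of an exchange may depend on arbitrarily distant cells.  We therefore
work with a condition that allows the two patterns to depend on the entire
surrounding configuration.

Let $Y\subseteq A^\Gamma$ be a subshift, $\pi\colon Y\to B^\Gamma$ a block
map, and $E\subseteq\Gamma$ a finite set.  A \emph{collision for $y\in Y$ in
$E$} is a pair of distinct points $y^0,y^1\in Y$ such that
\[
  y^0=y^1=y\text{ outside }E,\qquad \pi(y^0)=\pi(y^1).
\]
Neither point has to equal $y$, and their common image may differ from
$\pi(y)$.  Write $C_E(\pi)$ for the set of $y\in Y$ that have a collision in
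$E$.

\begin{theorem}[Collisions lose entropy]
\label{thm:collision}
Let $Y\subseteq A^\Gamma$ be any subshift, and let $\pi\colon Y\to B^\Gamma$
be a block map with neighbourhood $N$.  Suppose that $C_E(\pi)=Y$ for a finite
set $E$, and put $\varepsilon=|B|^{-|EN|}$.  Then the following hold.
\begin{enumerate}
\item[(a)] If $F$ is finite and the translates $t_1E,\ldots,t_mE$ are pairwise
disjoint, then
\[
  |Y_{F'}|\geq(1+\varepsilon)^m\,|\pi(Y)_F|,
  \qquad\text{where }F'=FN\cup t_1E\cup\cdots\cup t_mE.
\]
\item[(b)] We have
$\displaystyle \ent(Y)-\ent(\pi(Y))\geq\frac{\log(1+\varepsilon)}{|EE^{-1}|}>0$.
\end{enumerate}
\end{theorem}

Treating disjoint windows one at a time is a standard way to prove the entropy
inequality in Fact~\ref{fact:si}; see \cite[Lemma~4.1]{cc-myhill}, and
\cite[Proposition~3.1]{li} for an estimate of the same shape as ours.  Those
arguments compare a subshift with a subset.  Here we interpolate between a
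subshift and a factor.

\begin{proof}
For $0\leq j\leq m$, define the \emph{$j$-record} of $y\in Y$ by
\[
  R_j(y)=\bigl(\pi(y)|_F,\ y|_{t_1E},\ \ldots,\ y|_{t_jE}\bigr),
\]
and let $n_j=|R_j(Y)|$.  Then $n_0=|\pi(Y)_F|$.  By \eqref{eq:local}, the
record $R_m(y)$ is determined by $y|_{F'}$, so $n_m\leq|Y_{F'}|$.  It is
therefore enough to show that
\begin{equation}
  n_j\geq(1+\varepsilon)\,n_{j-1}\qquad(1\leq j\leq m).   \label{eq:step}
\end{equation}

Fix $j$.  Deleting the last component maps $R_j(Y)$ onto $R_{j-1}(Y)$.  Call a
$(j-1)$-record \emph{ambiguous} if it has at least two preimages under this
map, and let $a_j$ be the number of ambiguous records.  Then
\[
  n_j\geq n_{j-1}+a_j.
\]

For each $\rho\in R_{j-1}(Y)$, choose $y\in Y$ with $R_{j-1}(y)=\rho$.  Apply
the hypothesis to $\shift_{t_j}^{-1}y$ and shift back, obtaining a collision
$y^0,y^1$ for $y$ in $t_jE$.  Both points agree with $y$ on
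$t_1E,\ldots,t_{j-1}E$, and they have the same image.  Thus they have the same
$(j-1)$-record, which we call $\rho^*$.  They differ somewhere in $t_jE$, so
their $j$-records are distinct and $\rho^*$ is ambiguous.

The records $\rho$ and $\rho^*$ can differ only in their first components,
$\pi(y)|_F$ and $\pi(y^0)|_F$.  By \eqref{eq:local}, these agree outside
$t_jEN$.  Hence $\rho$ is determined by $\rho^*$ together with at most $|EN|$
symbols of $B$, in fixed positions.  The map $\rho\mapsto\rho^*$ is therefore
at most $|B|^{|EN|}$-to-one, and $a_j\geq\varepsilon n_{j-1}$.  This gives
\eqref{eq:step} and proves~(a).

For~(b), note that $E\neq\varnothing$.  Choose a maximal set
$\{t_1,\ldots,t_m\}\subseteq F_k$ for which the translates $t_iE$ are pairwise
disjoint.  For every $p\in F_k$, the set $pE$ meets some $t_iE$, so
$p\in t_iEE^{-1}$.  Thus $m\geq|F_k|/|EE^{-1}|$.  With $F=F_k$ we have
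$F'\subseteq F_k(N\cup E)$, and~(a) gives
\[
  \log|Y_{F_k}|+|F_k(N\cup E)\setminus F_k|\log|A|
  \ \geq\ \log|\pi(Y)_{F_k}|+\frac{|F_k|}{|EE^{-1}|}\log(1+\varepsilon).
\]
Dividing by $|F_k|$ and using \eqref{eq:folner} proves~(b).
\end{proof}

To produce collisions in $H^n(X)$, we modify the initial configuration, where
there are no constraints.  The next lemma says that a pair keeps its behaviour
when it is copied, with a sufficient margin, into new surroundings.

\begin{lemma}[Transplant]
\label{lem:transplant}
Let $K$ be a cellular automaton on $X$ with neighbourhood $M$, and let $D$ be
finite.  Suppose that $x^0,x^1\in X$ agree outside $D$, that $z^0,z^1\in X$
agree outside $D$, and that $z^i=x^i$ on $DM^2$ for $i=0,1$.  Then
\[
  K(z^0)=K(z^1)\quad\Longleftrightarrow\quad K(x^0)=K(x^1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:local}, both equalities hold outside $DM$, while on $DM$ we have
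$K(z^i)=K(x^i)$ for $i=0,1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Y=H^n(X)$ and $Z=H^{n+1}(X)=H(Y)\subseteq Y$.  Let $M$ be a common
neighbourhood of $H^n$ and $H^{n+1}$.  By Fact~\ref{fact:si}, $Y$ is strongly
irreducible, and $Z\neq Y$ if and only if $\ent(Z)<\ent(Y)$.  Thus (a) and~(c)
are equivalent.

Assume~(b).  Let $x^0,x^1$ have merging time $n+1$ and agree outside the
finite set $D$.  Given $y\in Y$, choose $x\in X$ with $H^n(x)=y$.  For
$i=0,1$, let $z^i$ agree with $x^i$ on $DM^2$ and with $x$ elsewhere, and set
$y^i=H^n(z^i)\in Y$.  By \eqref{eq:local}, both $y^i$ agree with $y$ outside
$DM^3$.  Lemma~\ref{lem:transplant} with $K=H^n$ gives $y^0\neq y^1$, and with
$K=H^{n+1}$ it gives $H(y^0)=H(y^1)$.  Since $y$ was arbitrary,
\begin{equation}
  C_{DM^3}(H|_Y)=Y.                                       \label{eq:everywhere}
\end{equation}
Theorem~\ref{thm:collision} now gives~(c).

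Assume~(c).  We use Myhill's counting argument.  Fix $x^*\in X$ and a finite
set $F$.  For each $u\in Y_F$, choose $x_u\in X$ with $H^n(x_u)|_F=u$.  By
\eqref{eq:local}, we may take $x_u=x^*$ outside $FM$.  The configurations
$x_u$ are then pairwise asymptotic, with distinct images under $H^n$.  Their
images under $H^{n+1}$ lie in $Z$ and agree outside $FM^2$, so there are at
most
\[
  |Z_F|\cdot|A|^{|FM^2\setminus F|}
\]
such images.  By~(c) and \eqref{eq:folner}, this is less than $|Y_F|$ when
$F=F_k$ and $k$ is large.  Two of the $x_u$ therefore have the same image
under $H^{n+1}$.  Their merging time is $n+1$, which proves~(b).
\end{proof}

\subsection{The generic Moore property}
\label{sec:generic}

If $\pi$ preserves entropy, Theorem~\ref{thm:collision} supplies, for each
finite window, a configuration with no collision there.  Strong irreducibility
makes these configurations dense, so that one configuration can serve for all
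windows.

\begin{proof}[Proof of Theorem~\ref{thm:si}]
Let $\pi\colon Y\to B^\Gamma$ have neighbourhood $N$, and let $\Delta$ witness
the strong irreducibility of $Y$.

Assume~(a), and fix a finite set $E$.  The triples $(y,y^0,y^1)\in Y^3$ that
agree outside $E$ and satisfy $y^0|_E\neq y^1|_E$ and $\pi(y^0)=\pi(y^1)$ form
a compact set.  Its first projection is $C_E(\pi)$, which is therefore closed.

We claim that the complement of $C_E(\pi)$ is dense in $Y$.  Let $z\in Y$, let
$D$ be finite, and put $E'=E\cup D\Delta$.  By~(a) and
Theorem~\ref{thm:collision}, there is $y\in Y\setminus C_{E'}(\pi)$.  Choose
$w\in Y$ agreeing with $z$ on $D$ and with $y$ outside $D\Delta$.  A collision
for $w$ in $E$ would be a collision for $y$ in $E'$.  Hence
$w\notin C_E(\pi)$, proving the claim.

There are countably many finite sets $E$, so by Baire's theorem
$Y\setminus\bigcup_EC_E(\pi)$ is a dense $G_\delta$ set.  If two distinct
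points in the asymptotic class of $y$ have the same image, they form a
collision for $y$ in some finite set.  This proves~(b), which implies~(c).

Assume that $\pi$ is injective on the asymptotic class of $y^*\in Y$.  For
finite $F$, the map $\pi$ induces a map $\pi_F\colon Y_{FN}\to B^F$.  Fix
$v\in B^F$.  For each $u\in\pi_F^{-1}(v)$, choose $y_u\in Y$ equal to $u$ on
$FN$ and to $y^*$ outside $FN\Delta$.  The $y_u$ are distinct members of the
class of $y^*$, so their images are distinct.  All these images equal $v$ on
$F$ and $\pi(y^*)$ outside $FN\Delta N$.  Thus every fibre of $\pi_F$ has at
most
\[
  c_F=|B|^{|FN\Delta N\setminus F|}
\]
elements.  For a subshift $Z\subseteq Y$ and an invariant measure $\mu$ on
$Y$, it follows that
\[
  |Z_F|\leq|Z_{FN}|\leq c_F\,|\pi(Z)_F|,
  \qquad
  \Sh(\mu_F)\leq\Sh(\mu_{FN})\leq\Sh\bigl((\pi_*\mu)_F\bigr)+\log c_F.
\]
Since $\log c_{F_k}=o(|F_k|)$, we obtain $\ent(Z)\leq\ent(\pi(Z))$ and
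$\ent(\mu)\leq\ent(\pi_*\mu)$.  The reverse inequalities always hold, so~(d)
follows.  Taking $Z=Y$ shows that (d) implies~(a).

Finally, if $\pi(Y)\subseteq Y$, then~(a) is equivalent to $\pi(Y)=Y$ by
Fact~\ref{fact:si}.
\end{proof}

Taking $Y=H^n(X)$ gives a further criterion for Theorem~\ref{thm:main}.  If
even one shift-invariant distribution of initial configurations loses entropy
between generations $n$ and $n+1$, then some configuration has an $n$th
predecessor but no $(n+1)$st.

\subsection{The limit set}
\label{sec:limit}

Theorem~\ref{thm:collision} has no mixing hypothesis, so it also applies to
$\Om_H$.  Every power of $H$ maps $\Om_H$ onto itself, and hence
\begin{equation}
  C_E(H^T|_{\Om_H})\neq\Om_H
  \qquad\text{for every finite }E\text{ and every }T\geq1. \label{eq:sealed}
\end{equation}
In words, every finite window has a surrounding in the limit set inside which
nothing can be forgotten during the next $T$ steps.  Patterns that erase much
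information must consequently be difficult to insert.

\begin{proposition}[Erasure obstructs insertion]
\label{prop:gap}
Let $H$ be a cellular automaton of radius $r$ on $A^{\Z^d}$, and let $T\geq1$.
Suppose that the configurations in a set $V\subseteq\Om_H$ agree outside a
cube of side $s$ and have the same image under $H^T$.  Then, for every
$m\geq s+4rT$ with $g_H(m)<\infty$,
\[
  \log|V|\leq\bigl((m+2g_H(m))^d-m^d\bigr)\log|A|.
\]
\end{proposition}

\begin{proof}
Write $g=g_H(m)$, $Q=[1,m]^d$ and $E=[1-g,m+g]^d$.  After a translation, the
members of $V$ agree outside a cube $D$ with $D+[-2rT,2rT]^d\subseteq Q$.
Suppose that $|V|>|A|^{|E\setminus Q|}$.

Let $y\in\Om_H$.  For each $v\in V$, choose $w_v\in\Om_H$ agreeing with $v$ on
$Q$ and with $y$ outside $E$.  By the pigeonhole principle, there are
$v\neq v'$ such that $w_v=w_{v'}$ on $E\setminus Q$.  The points $w_v,w_{v'}$
are then distinct and agree outside $D$.  Lemma~\ref{lem:transplant}, with
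$K=H^T$ and $M=[-rT,rT]^d$, gives $H^T(w_v)=H^T(w_{v'})$.  Thus every
$y\in\Om_H$ has a collision in $E$, contradicting \eqref{eq:sealed}.
\end{proof}

\subsection{The constructions}
\label{sec:construction}

It remains to exhibit asymptotic pairs that merge late.  We first transport
such pairs through a simulation.

\begin{proof}[Proof of Corollary~\ref{cor:classes}(a)]
Suppose that $H$ simulates $J$ as in \eqref{eq:simulation}.  Iterating that
identity, and using the injectivity of $\iota$ and of the shifts, gives
\begin{equation}
  H^{\tau j}(\iota x)=H^{\tau j}(\iota x')
  \quad\Longleftrightarrow\quad
  J^{\tau'j}(x)=J^{\tau'j}(x')
  \qquad(j\geq0).                                         \label{eq:transport}
\end{equation}
If $x,x'$ are asymptotic, so are $\iota x,\iota x'$.  If the first pair has
merging time $t\geq1$ under $J$, then by \eqref{eq:transport} the second
merges under $H$, at a time greater than $\tau(\lceil t/\tau'\rceil-1)$.
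Unbounded merging times for $J$ therefore give unbounded merging times for
$H$.  By Theorem~\ref{thm:main}, if $J$ is unstable then so is $H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}(b)]
Let $e_1=(1,0,\ldots,0)$.  Define the \emph{conveyor} $J$ on
$\{0,1,\#\}^{\Z^d}$ by
\begin{equation}
  J(x)(p)=
  \begin{cases}
    \#,& x(p)=\#,\\
    1,& x(p)\neq\#\text{ and }x(p+e_1)=1,\\
    0,&\text{otherwise}.
  \end{cases}                                             \label{eq:conveyor}
\end{equation}
Each symbol $1$ moves in direction $-e_1$ and disappears on meeting a $\#$.
For $S\subseteq\{p:p_1\geq1\}$, let $x_S$ have $\#$ on the hyperplane
$p_1=0$, have $1$ on $S$, and have $0$ elsewhere.  The pair
$x_{\{ke_1\}},x_\varnothing$ has merging time $k$, so $J$ is unstable.  An
intrinsically universal automaton $H$ simulates $J$, and is unstable by
part~(a).

Since $J^j(x_{S+je_1})=x_S$ for every $j$, each $x_S$ lies in $\Om_J$.
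Iterating \eqref{eq:simulation} shows that $\iota(\Om_J)\subseteq\Om_H$.
Hence
\[
  V_k=\{\iota x_S:S\subseteq[1,k]^d\}
\]
is a subset of $\Om_H$ with $2^{k^d}$ elements.  They agree outside a cube of
side $c_1k$, where the integer $c_1$ depends only on $\iota$.  The
corresponding $x_S$ all equal $x_\varnothing$ after $k$ steps of $J$, so by
\eqref{eq:transport} the elements of $V_k$ have the same image under
$H^{\tau k}$.

Let $H$ have radius $r$, and put $c=c_1+4r\tau$.  For $m\geq2c$, take
$k=\lfloor m/c\rfloor\geq m/(2c)$.  Either $g_H(m)=\infty$, or
Proposition~\ref{prop:gap} applied to $V_k$ gives
\[
  \Bigl(1+\frac{2g_H(m)}{m}\Bigr)^d\geq1+\frac{1}{(2c)^d\log|A|}.
\]
In both cases $g_H(m)\geq\delta m$, for a constant $\delta>0$ independent of
$m$.
\end{proof}

For outer totalistic rules we use \emph{fuses}: finite chains of live cells
that lose their two ends in each generation.

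\begin{proof}[Proof of Corollary~\ref{cor:classes}(c)]
For $t\geq0$, let $f_t$ be the configuration whose live cells are
\begin{equation}
  \{(i,i):1-t\leq i\leq t\},                              \label{eq:diagonal}
\end{equation}
so that $f_0$ is empty.  Every cell of $\Z^2$ has at most two neighbours on
the diagonal.  Since $0,1,2\notin\Bset$, no cell is born in any $f_t$.  For
$t\geq1$, the two end cells have count one and die, while all other live cells
have count two and survive.  Thus $H(f_t)=f_{t-1}$ for $t\geq1$, and
$H(f_0)=f_0$.  The pair $f_t,f_0$ has merging time $t$, so $H$ is unstable by
Theorem~\ref{thm:main}.  The hypotheses fix five of the eighteen bits
specifying a Life-like rule, leaving $2^{13}=8192$ rules.
\end{proof}

At large radius, a periodic background can raise all counts by any chosen
amount.  This gives many independent opportunities for a fuse to exist.

\begin{lemma}[Fuse on a background]
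\label{lem:background}
Let $r\geq2$, $\ell=2r+1$ and $1\leq k\leq\ell(\ell-3)$.  An outer totalistic
rule of radius $r$ is unstable if
\begin{equation}
  [k,k+9]\cap\Bset=\varnothing,\qquad
  [k-1,k+5]\subseteq\Sset,\qquad
  k+7\notin\Sset,\qquad k+8\in\Sset.                      \label{eq:bits}
\end{equation}
\end{lemma}

\begin{proof}
Choose an $\ell\Z^2$-periodic set $P$ with $k$ cells per period that avoids
all rows congruent to $0$, $r$ or $-r$ modulo $\ell$.  Put
\[
  W=\{(i,\pm r):i\bmod\ell\in\{0,1,2\}\},\qquad
  L_t=\{(ir,0):1-t\leq i\leq t\}.
\]
The sets $P$, $W$ and $L_t$ are disjoint.  Let $x_t$ be the configuration
whose live cells are their union.

Every box $p+[-r,r]^2$ contains exactly $k$ cells of $P$ and at most three
cells of $L_t$.  It contains six cells of $W$ if $p$ is in row $0$, and at
most three otherwise.  The counts in $x_t$ are therefore as follows.
\begin{center}
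\begin{tabular}{lll}
\hline
cell & count & next state\\
\hline
dead & in $[k,k+9]$ & dead\\
in $P\cup W$ & in $[k-1,k+5]$ & live\\
an end of $L_t$ & $k+7$ & dead\\
any other cell of $L_t$ & $k+8$ & live\\
\hline
\end{tabular}
\end{center}
Hence $H(x_t)=x_{t-1}$ for $t\geq1$, and $H(x_0)=x_0$.  The asymptotic pair
$x_t,x_0$ has merging time $t$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}(d)]
Let $r\geq2$ and $\ell=2r+1$, and choose
$\Bset,\Sset\subseteq[0,\ell^2-1]$ independently and uniformly.  For
$1\leq k\leq\ell(\ell-3)$, all counts in \eqref{eq:bits} lie in
$[0,\ell^2-1]$, and the condition prescribes nineteen bits of the rule.  For
$k=10,20,30,\ldots$ these sets of bits are disjoint.  By
Lemma~\ref{lem:background}, the probability of stability is at most
\[
  \bigl(1-2^{-19}\bigr)^{\lfloor\ell(\ell-3)/10\rfloor},
\]
which tends to zero as $r\to\infty$.
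\end{proof}

The finite form of Theorem~\ref{thm:collision} makes the conclusion effective.
We record the bounds for the diagonal fuse.

\begin{corollary}[Quantitative form]
\label{cor:quantitative}
Let $H$ be one of the rules in Corollary~\ref{cor:classes}(c), let $n\geq0$,
and put $b=8n+10$.  Then
\[
  \ent(H^n(X))-\ent(H^{n+1}(X))\geq b^{-2}\,2^{-b^2},
\]
and some square pattern of side $5b^22^{b^2}+2$ occurs in $H^n(X)$ but not in
$H^{n+1}(X)$.
\end{corollary}

\begin{proof}
Write $Y=H^n(X)$ and $Z=H^{n+1}(X)$.  The pair $f_{n+1},f_0$ from
\eqref{eq:diagonal} agrees outside a square of side $2n+2$, and we may take
$M=[-n-1,n+1]^2$.  By \eqref{eq:everywhere}, we have $C_E(H|_Y)=Y$ for a
square $E$ of side $8n+8$.  Theorem~\ref{thm:collision} applies with
$N=[-1,1]^2$ and $\varepsilon=2^{-b^2}$.

A square $F$ of side $kb$ contains $k^2$ disjoint translates of $E$, and the
corresponding set $F'$ is a square of side $kb+2$.  Since
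$\log(1+\varepsilon)\geq\varepsilon$ for $0\leq\varepsilon\leq1$,
\[
  \log|Y_{F'}|\ \geq\ \log|Z_F|+k^22^{-b^2}
  \ \geq\ \log|Z_{F'}|+k^22^{-b^2}-(4kb+4).
\]
Dividing by $|F'|$ and letting $k\to\infty$ gives the entropy bound.  For
$k=5b\,2^{b^2}$ we have $k^22^{-b^2}=5kb>4kb+4$, so $|Y_{F'}|>|Z_{F'}|$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

For an endomorphism of a finite-dimensional vector space, the images of the
powers stop shrinking at the step where their kernels stop growing.
Theorem~\ref{thm:main} is the corresponding statement for cellular automata,
with merging asymptotic pairs in place of kernels.  Amenability cannot be
dropped: on every nonamenable group the equivalence of (a) and~(b) already
fails for some automaton at $n=0$ \cite{bartholdi}.

Counting does not recover everything that backward forcing gives.  The
patterns in Corollary~\ref{cor:quantitative} are enormous, whereas those of
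Salo and T\"orm\"a for Life have side $O(n)$.  Their gluing obstruction
involves just two square patterns, while ours involves a cube and its whole
surrounding.  Nor can erasure alone yield the fixed separating pair of Gan, Li
and Zhu.  For $d\geq2$, the conveyor \eqref{eq:conveyor} acts independently on
the lines parallel to $e_1$.  Any two finite patterns of its limit set
therefore coexist once they are placed on disjoint sets of lines.  That limit
set is topologically transitive, although the conveyor is unstable and has at
least a linear insertion gap.

We do not know whether Corollary~\ref{cor:classes}(d) holds for uniformly
random local rules with no totalistic structure.  Theorem~\ref{thm:main}
reduces this question to the construction of merging pairs.  Whether the
language of the limit set of Life is undecidable \cite{salo-torma} also
remains open.  Our patterns have size computable from their depth, while
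undecidability would require patterns whose finite depth exceeds every
computable function of their size.

\end{document}
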